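\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bom}{\bm{\omega}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\bP}{\bm{P}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\erf}{erf}
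\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\bf\Large Storage capacity in polynomial time:\\[2pt]
Attaining the Mitchison--Durbin bound with threshold networks}

\vspace*{0.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how many labeled patterns a feedforward network of threshold
units can be trained to store in polynomial time. When the first layer
has $K$ units and the input has dimension $d$, a counting argument of
Mitchison and Durbin limits the load to $(1+o(1))\log_2 K$ patterns per
first-layer weight, whatever the later layers compute. Replica
calculations predict that this load can be reached by some choice of
weights, but the known polynomial-time guarantees give only a bounded
load. We close this gap for Gaussian patterns. We construct a fixed
decoder of constant depth and a polynomial-time algorithm that, with
high probability when $d\gg K^6$, stores any given labeling exactly at
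load $\log_2K-O(\log\log K)$. In particular, $n$ Gaussian patterns of
suitable dimension can be stored efficiently with $O(n/\log n)$ wires,
which is the optimal order. The algorithm refines each weight vector
over a geometric sequence of scales, and the decoder reads the
different scales through parities of different sizes.
\end{abstract}

\section{Introduction}

A network \emph{stores} a collection of labeled patterns if its output
agrees with every label. This paper concerns storage by networks whose
first layer consists of $K$ threshold units. We are given patterns
$\bx_1,\dots,\bx_n\in\R^d$ and labels $y_1,\dots,y_n\in\{\pm1\}$, and
we seek weights $\bw_1,\dots,\bw_K\in\R^d$ and thresholds
$b_1,\dots,b_K\in\R$ such that
\begin{equation}\label{eq:network}
F\big(\sign(\ip{\bw_1}{\bx_i}-b_1),\dots,\sign(\ip{\bw_K}{\bx_i}-b_K)\big)=y_i
\qquad\text{for all } i\in[n].
\end{equation}
The \emph{decoder} $F:\{\pm1\}^K\to\{\pm1\}$ represents all later
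layers, and it is fixed before the data are seen. Majority gives the
committee machine, and the product gives the parity machine. The
quantity of interest is the \emph{load} $\alpha:=n/(dK)$, the number of
patterns per weight.

Results on the load are either \emph{existential} or \emph{algorithmic}.
For a single unit with random labels, the two kinds agree: weights exist
up to $\alpha=2$~\cite{Cover}, and linear programming finds them. For
many units, Mitchison and Durbin~\cite{MD} showed by counting that the
load is at most $(1+o(1))\log_2K$. The replica analysis of Barkai,
Hansel and Kanter~\cite{BHK} predicts that a parity machine reaches
this bound, so that each weight of a wide network can carry an
unbounded amount of information. On the algorithmic side,
Baum~\cite{Baum} gave a linear-algebraic construction with $\alpha$ of
order one. To our knowledge, no polynomial-time algorithm has been
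proved to reach a load that grows with $K$, for any decoder.

\subsection{The polynomial-time capacity}

Take the patterns to be independent standard Gaussian vectors and the
labels to be independent uniform signs. Let $\alpha_c(K)$ be the
supremum of the loads at which, for some decoder, the
system~\eqref{eq:network} is solvable with probability tending to one
as $d\to\infty$. Define $\alpha_p(K)$ in the same way, with the added
requirement that a polynomial-time algorithm find the solution. The
distinction between absolute and polynomial-time capacity was examined,
for particular architectures, by Horner and Bethge~\cite{HB}, who found
the second to be considerably smaller for the committee machine. Does
$\alpha_p(K)$ diverge with $K$, and can it match the counting bound?

\subsubsection{No gap at leading order}

We answer both questions affirmatively. Our main result implies that
\begin{equation}\label{eq:informal}
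\log_2K-C\log\log K\;\le\;\alpha_p(K)\;\le\;\alpha_c(K)\;\le\;
\log_2K+\log_2\log_2K+3
\end{equation}
for all large $K$, where $C$ is a universal constant. The first
inequality is the new one. It is non-asymptotic, it holds for each
fixed labeling, and it allows $K$ to be a power of $d$. The decoder
that achieves it is explicit and has $O(K^2)$ wires, a negligible
number compared with the $dK$ weights of the first layer.

\subsubsection{Where the logarithm comes from}

The following heuristic motivates the construction. Specifying a unit
vector in $\R^d$ to accuracy $1/K$ takes about $d\log_2K$ bits, that
is, $d$ bits for each halving of the scale. An efficient algorithm can
choose these bits one scale at a time. The difficulty is that the
output must be sensitive to every scale. A single sign is barely
affected by a small change in its weight vector. By contrast, the
parity of $g$ signs is decided at scale $1/g$: smaller changes leave it
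alone, and larger ones randomize it.

We therefore let each pattern read a parity whose size $g$ is spread
uniformly on a logarithmic scale. Coarse refinements of a weight vector
then serve the patterns with small $g$, and fine refinements serve
those with large $g$. A feedback scheme converts the resulting weak
control of parities into exact labels with no loss at leading order.

\subsection{Related literature}

The statistical mechanics of multilayer storage is largely based on the
replica method (e.g.,~\cite{BHK,MZe}). Within that literature, West and
Saad~\cite{WS} and Buhot and Gordon~\cite{BG} analyzed constructive
schemes that add units one at a time. West and Saad predict a load
growing logarithmically in $K$ without saturating the counting bound,
while Buhot and Gordon obtain a lower estimate of order one and an
upper estimate close to that bound. These calculations are not
rigorous. They also assume that each unit is trained optimally on data
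that are not linearly separable, a task for which no polynomial-time
method is known.

Among rigorous results, Vershynin~\cite{Ver} and Rajput et
al.~\cite{Raj} store $n$ separated points in deep threshold networks
with $n\,\mathrm{polylog}(n)$ weights, and Bubeck et al.~\cite{BELM}
study two-layer networks of width of order $n/d$. Threshold networks
with $W$ weights can have VC dimension of order $W\log W$, as shown by
Maass~\cite{Maass}, but the shattered sets are specially constructed.
Baldi and Vershynin~\cite{BV} count the Boolean functions that an
architecture can compute. Deep ReLU networks can store many more
patterns by extracting bits from their weights~\cite{VYS}. The counting
bound does not apply to them, and we do not consider them here.

Our algorithm belongs to the family of incremental methods developed
for spin glasses by Subag~\cite{Sub}, Montanari~\cite{Mon} and El
Alaoui et al.~\cite{EMS}, and for the perceptron by El Alaoui and
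Sellke~\cite{ES}. The closest work is that of Montanari and
Zhou~\cite{MZh}. They show that a fixed number of projections of a
Gaussian point cloud can be made to follow a controlled diffusion,
subject to a second-moment constraint on the control. Huang, Sellke and
Sun~\cite{HSS} characterize what Lipschitz algorithms can achieve for
one projection. The form of our control and of its constraint comes
from this line of work. Since our number of projections may grow with
$d$, we prove a non-asymptotic version, using the Gaussian conditioning
technique of Bolthausen~\cite{Bol} and Bayati and Montanari~\cite{BM}.

We borrow three further devices. Reading a parity of addressed
positions is standard in retrieval data structures~\cite{DP}. Our
feedback rule is a Doob transform, in the spirit of Horstein's coding
scheme~\cite{Hor}. The final repair by thin slabs is Baum's
construction~\cite{Baum}. What is new here is a decoder for which the
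constraint on the control is nearly tight across the scales, together
with an analysis showing that it loses nothing against the counting
bound at leading order.

\subsection{Outline of paper}

Section~\ref{sec:construction} defines the decoder and the learning
algorithm. Section~\ref{sec:guarantees} contains the main result,
Theorem~\ref{thm:main}, along with the converse and their consequences.
In Section~\ref{sec:proofs}, we reduce the theorem to a Gaussian
coupling and to the analysis of one pattern in isolation.
Section~\ref{sec:discussion} lists the questions that remain. The
appendices prove the coupling, three supporting lemmas and the circuit
bound.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, set $\sign(0)=1$, and use $\log$ for the
natural logarithm. The Euclidean, Frobenius and operator norms are
$\|\cdot\|$, $\|\cdot\|_\Fr$ and $\|\cdot\|_\op$, and $\preceq$ is the
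semidefinite order. Boldface is used for objects whose size grows with
$n$ or $d$. The letter $C$ denotes a universal constant that may vary
between appearances. Throughout, $K$ exceeds a sufficiently large
universal constant $K_0$.

\section{Storing labels across scales}\label{sec:construction}

\subsection{High-level overview}

The first layer contains three kinds of units.
\begin{itemize}
\item \emph{Address units} are not trained. They tell the decoder which
  parities to read for a given input.
\item \emph{Storage units} make up almost all of the layer. They are
  arranged in $M$ blocks of size $k$, and the blocks are trained in
  order. Each block biases one parity of a pattern slightly toward its
  label, by an amount that depends on the earlier blocks.
\item \emph{Repair units} come in $R$ pairs, and they correct the few
  remaining errors.
\end{itemize}
With $L:=\lceil\log K\rceil$, the parameters are
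\begin{equation}\label{eq:params}
B_0:=L^5,\quad B:=L^8,\quad T:=L^{19},\quad M:=L^{20},\quad
k:=\Big\lfloor\Big(1-\frac3L\Big)\frac KM\Big\rfloor,\quad
R:=\Big\lceil\frac KL\Big\rceil.
\end{equation}
We use at most $2k+M$ address units. For large $K$, the total
$(2k+M)+Mk+2R$ is at most $K$, and the decoder ignores any units left
over.

\subsection{The decoder}\label{sec:decoder}

The \emph{address} of an input is a triple $(s,j,g)$. Each entry is
obtained by cutting one of the first three input coordinates at
suitable Gaussian quantiles, with one unit per cut. The cuts are chosen
so that, for a standard Gaussian input, $s$ is uniform on $[M-T+1]$,
$j$ is uniform on $[k]$, and
\begin{equation}\label{eq:size-law}
\Prob(g=g_0)=\frac1{g_0H}\quad\text{for } 3\le g_0\le k,
\qquad\text{where } H:=\sum_{g_0=3}^k\frac1{g_0}.
\end{equation}
The three entries are independent. The address selects the set
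$A:=\{j+1,\dots,j+g\}\subset[k]$, with indices taken modulo $k$, and
the window of blocks $\{s,\dots,s+T-1\}$.

Let $\beta_m$ be the product of the outputs of the units of block $m$
indexed by $A$. The decoder forms the walk
\begin{equation}\label{eq:walk}
S_{s-1}:=0,\qquad S_m:=S_{m-1}+\beta_m\quad\text{for $m$ in the window.}
\end{equation}
Let $\tau$ be the first $m$ in the window with $|S_m|=B$, or the last
block of the window if there is no such $m$. The \emph{provisional
output} is $-1$ if $S_\tau=-B$, and $+1$ otherwise. The final output is
the provisional output, with its sign reversed if the two units of at
least one repair pair disagree. This defines the decoder $F_K$.

\subsection{The single-pattern model}\label{sec:single}

We next describe an idealized process for one pattern. The learning
algorithm makes the inner products of the actual patterns with the
storage weights track independent copies of this process.

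\paragraph{Scales:} Put $\rho:=1-1/L$, and let $J$ be the smallest
integer with $\rho^{J-2}\le(kL)^{-2}$. Define
\[
v_t:=\rho^t\quad(0\le t<J),\qquad v_J:=0,\qquad
a_t:=\sqrt{v_{t-1}-v_t}\quad(1\le t\le J).
\]
These definitions give
\begin{equation}\label{eq:scales}
\sum_{t=1}^Ja_t^2=1,\qquad J\le3L^2,\qquad a_J\ge\frac1{2kL}.
\end{equation}

\paragraph{One block:} For $z\in\R^k$ and $v>0$, define the parity and
its Gaussian smoothing by
\[
\chi(z):=\prod_{\ell\in A}\sign(z_\ell),\qquad
h_v(z):=\E\,\chi(z+\sqrt v\,G)=\prod_{\ell\in A}\erf\big(z_\ell/\sqrt{2v}\big),
\]
where $G\sim\normal(0,I_k)$. A block is run with a scalar \emph{drive}
$c$ and independent \emph{innovations}
$\xi_1,\dots,\xi_J\sim\normal(0,I_k)$. Starting from $Z_0=u_1=0$, set
\begin{subequations}\label{eq:block}
\begin{align}
Z_t&:=Z_{t-1}+a_t(\xi_t+u_t)&&\text{for }1\le t\le J,\\
u_{t+1}&:=c\,\Phi_t\xi_t,\qquad
\Phi_t:=v_{t-1}\nabla^2h_{v_{t-1}}(Z_{t-1})&&\text{for }1\le t<J.
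\end{align}
\end{subequations}
We call $u_t$ the \emph{control}. It depends only on innovations
before time $t$. The block outputs the bit $\chi(Z_J)$.

\paragraph{Feedback between blocks:} Fix a label $y$, draw an address,
and run the $M$ blocks in order with independent innovations. We add a
subscript $m$ to the quantities of block $m$. Form the
walk~\eqref{eq:walk} from the bits $\beta_m=\chi(Z_{m,J})$, and put
$D_m:=B+B_0+yS_m$. The drive of block $m$ is
\begin{equation}\label{eq:drive}
c_m:=\frac{y}{(1-4/L)\,D_{m-1}}\quad\text{if } s\le m\le\tau,
\qquad c_m:=0\quad\text{otherwise.}
\end{equation}
It is determined by the address and the earlier blocks. Since
$D_{m-1}>B_0$ for $s\le m\le\tau$, we always have $|c_m|\le2L^{-5}$.

\subsection{The learning algorithm}\label{sec:algorithm}

Let $p:=d-3$, and let $\bX\in\R^{n\times p}$ contain the last $p$
coordinates of the patterns. This matrix is independent of the
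addresses. The algorithm takes $N:=MJk$ steps, one for each triple
$(m,t,\ell)\in[M]\times[J]\times[k]$, in lexicographic order. Step $r$
produces a direction $\bth_r\in\R^p$ and a vector $\bxi_r\in\R^n$.

For $r=(m,t,\ell)$, the $i$th entry of $\bxi_r$ is used as coordinate
$\ell$ of the innovation $\xi_{m,t}$ of pattern $i$. Let
$\bu_r\in\R^n$ collect coordinate $\ell$ of the controls $u_{m,t}$ of
all the patterns. It can be computed from the labels, the addresses and
$\bxi_1,\dots,\bxi_{r-1}$.

\paragraph{Choosing the directions:} Append $N$ rows of fresh standard
Gaussian variables to $\bX$, and call the result $\bar\bX$. At step
$r$, let $\bU_r:=[\bu_1,\dots,\bu_r]$. If $\|\bU_r\|_\op^2\ge p$, set
$\bth_r=0$ and draw $\bxi_r\sim\normal(0,I_n)$ afresh. Otherwise:
\begin{enumerate}[(i)]
\item Let $\delta_r\in\R^N$ be the last column of the upper triangular
  Cholesky factor of $pI_r-\bU_r^\top\bU_r$, padded with zeros, and
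  set $\bq_r:=p^{-1/2}(\bu_r,\delta_r)\in\R^{n+N}$. The vectors
  $\bq_1,\dots,\bq_r$ are orthonormal. Let $\bPi_r$ be the projection
  onto their span.
\item With $\bP_{r-1}$ the projection onto the span of
  $\bth_1,\dots,\bth_{r-1}$, set
  \[
  \bom_r:=(I-\bP_{r-1})\bar\bX^\top\bq_r,\qquad\bth_r:=\bom_r/\|\bom_r\|.
  \]
\item Draw a fresh $\bxi_r'\sim\normal(0,I_{n+N})$, and let $\bxi_r$
  consist of the first $n$ entries of
  \[
  \bar\bxi_r:=(I-\bPi_r)\bar\bX\bth_r+\bPi_r\bxi_r'.
  \]
\end{enumerate}
Unit $\ell$ of block $m$ receives threshold zero. Its weight vector is
zero on the first three coordinates, and on the others it equals
\begin{equation}\label{eq:weights}
\bw_{m,\ell}:=\sum_{t=1}^Ja_t\,\bth_{(m,t,\ell)}.
\end{equation}

\paragraph{Repair:} Compute the provisional outputs. If more than $Rd$
are wrong, declare failure. Otherwise, split the wrong patterns into at
most $R$ groups of size at most $d$. For each group, choose a random
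affine hyperplane $\{\ip{\bw}{\bx}=b\}$ containing it. Any $d+1$
patterns are almost surely affinely independent, so this hyperplane
almost surely contains no other pattern. Let $\varepsilon$ be half the
minimum of $|\ip{\bw}{\bx_i}-b|$ over the other patterns. Give one
repair pair the weight vector $\bw$ and the thresholds
$b\pm\varepsilon$. Its two units then disagree exactly on the chosen
group. Each unused pair is given two identical units.

\section{Theoretical guarantees}\label{sec:guarantees}

\subsection{Assumptions}

\begin{description}
\item[Assumption A1.] The patterns are independent $\normal(0,I_d)$
  vectors. The labels are either deterministic or independent of the
  patterns.
\end{description}
Running time is counted in operations on real numbers. We allow
arithmetic, comparisons, square roots, the exponential function, the
Gaussian distribution function and its inverse, and standard Gaussian
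draws.

Some assumption beyond general position is unavoidable, as is well
known (see~\cite{Baum,Son}). If the patterns lie on the curve
$(t,t^2,\dots,t^d)$, then each unit changes sign at most $d$ times
along it. Alternating labels can then be stored only if $n\le dK+1$.

\subsection{Storage at the counting bound}

\begin{theorem}\label{thm:main}
There are universal constants $C$ and $K_0$ such that the following
holds under Assumption A1. If $K\ge K_0$, $d\ge K^6$ and
\begin{equation}\label{eq:load}
n\le dK\big(\log_2K-C\log\log K\big),
\end{equation}
then the algorithm of Section~\ref{sec:algorithm} uses $O(Kd^3)$
operations and, with probability at least $1-K^6/d$, returns weights
and thresholds that solve~\eqref{eq:network} with the decoder $F_K$.
Moreover, $F_K$ is computed by a threshold circuit of depth $O(1)$ with
$O(K^2)$ wires.
\end{theorem}

\noindent We prove Theorem~\ref{thm:main} in
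Section~\ref{sec:main-proof}. For comparison, we record the counting
bound in our normalization, together with its short proof.

\begin{proposition}[Mitchison and Durbin~\cite{MD}]\label{prop:converse}
Fix any decoder and any patterns, and draw the labels uniformly at
random. If $K\ge64$ and $n\ge dK(\log_2K+\log_2\log_2K+3)$, then the
system~\eqref{eq:network} is solvable with probability at most
$2^{K-dK/2}$.
\end{proposition}

\begin{proof}
By the function counting theorem~\cite{Cover}, one unit induces at most
$2\sum_{i\le d}\binom{n-1}{i}\le2(en/d)^d$ sign patterns on $n$ points.
The probability in question is thus at most
$2^{K-dK(\alpha-\log_2(e\alpha K))}$. The function
$\alpha-\log_2(e\alpha K)$ is increasing for $\alpha\ge2$. At
$\alpha=\log_2K+\log_2\log_2K+3\le2\log_2K$, it is at least
$2-\log_2e>1/2$.
\end{proof}

Letting $d\to\infty$ with $K$ fixed yields the
bounds~\eqref{eq:informal}. In this limit, $F_K$ may also be
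implemented by one further hidden layer with at most $2^K$ units, at a
cost that does not grow with $d$. Two hidden layers therefore suffice.
Letting $K$ grow with $d$ gives a statement about the total size of the
network.

\begin{corollary}\label{cor:wires}
Fix $\kappa>6$, and let $d=\lceil K^\kappa\rceil$ with $K\to\infty$.
There is a threshold architecture of constant depth with
$W=(1+o(1))dK$ wires that, under Assumption A1 and with probability
tending to one, can be trained in polynomial time to store
\[
n=\Big(\frac1{\kappa+1}-o(1)\Big)W\log_2W
\]
patterns. In particular, $W=O(n/\log n)$.
\end{corollary}

\noindent This follows from Theorem~\ref{thm:main}, since
$\log_2W=(\kappa+1+o(1))\log_2K$. The order $n/\log n$ matches Baum's
lower bound for threshold networks of any depth~\cite{Baum}, and it
improves by a factor of $\log n$ on his construction.

\section{Proofs}\label{sec:proofs}

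The proof has two independent parts. The first shows that the algorithm
reproduces the single-pattern model as long as the controls fit within
a budget. The second shows that the model stores the label and respects
this budget.

\subsection{Coupling with the single-pattern model}

\begin{proposition}\label{prop:coupling}
Let $\bX\in\R^{n\times p}$ have independent standard Gaussian entries,
and let $N\le p$. Suppose that each $\bu_r$ is a measurable function of
$\bxi_1,\dots,\bxi_{r-1}$ and of side information independent of
$\bX$. Then the procedure of Section~\ref{sec:algorithm} for choosing
the directions has the following properties.
\begin{enumerate}[(a)]
\item The vectors $\bxi_1,\dots,\bxi_N$ are independent
  $\normal(0,I_n)$ vectors, independent of the side information.
\item With $\mathcal E:=\{\|\bU_N\|_\op^2<p\}$, we have
  \[
  \E\Big[\mathbf 1_{\mathcal E}\sum_{r=1}^N
  \|\bX\bth_r-\bxi_r-\bu_r\|^2\Big]\le4N^2.
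  \]
\end{enumerate}
\end{proposition}

\noindent The proof is in Appendix~\ref{app:coupling}. Part (a) is
exact, so the $n$ processes simulated by the algorithm are independent
and follow the single-pattern model exactly. The errors in part (b) are
never fed back into the controls, which is why they are not amplified
from one step to the next.

\subsection{Analysis of the single-pattern model}

The analysis is governed by the functions
\[
\psi_g(q):=\Big(\frac2\pi\arcsin q\Big)^g,\qquad 0\le q<1.
\]
By Sheppard's formula, $\psi_g(q)$ is the correlation between the
parities of two standard Gaussian vectors in $\R^g$ whose coordinates
have correlation $q$. Its Taylor coefficients are nonnegative.

The first lemma says that a drive $c$ biases the parity by nearly $c$,
for every set size, and it computes the cost of doing so.

\begin{lemma}[One block]\label{lem:block}
Let $|A|=g\in\{3,\dots,k\}$ and $|c|\le2L^{-5}$. The
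recursion~\eqref{eq:block} has the following properties.
\begin{enumerate}[(a)]
\item For each $t<J$, we have $\|\Phi_t\|_\Fr^2\le2$ and
  $\E[\Phi_t^2]=(\gamma_t/g)\diag(\mathbf 1_A)$, where
  \[
  \big|\gamma_t-v_{t-1}^2\psi_g''(1-v_{t-1})\big|\le6L^{-4}.
  \]
\item We have $\sign(c)\,\E\chi(Z_J)\ge(1-4/L)|c|$.
\end{enumerate}
\end{lemma}

The second lemma shows that, after averaging over the size
law~\eqref{eq:size-law}, no single scale bears much of the cost. Its
constant $1/2$ is sharp as $q\to1$, and it is this value that yields
the leading constant in Theorem~\ref{thm:main}.

\begin{lemma}[Cost at one scale]\label{lem:flat}
For all $q\in[0,1)$, we have
$\sum_{g\ge1}(1-q)^2\psi_g''(q)/g\le1/2$.
\end{lemma}

The third lemma concerns the feedback rule. A bit with mean $c$ has
relative entropy about $c^2/2$ with respect to a fair bit. Thus part
(b) says that the rule spends about one bit per label.

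\begin{lemma}[Feedback]\label{lem:walk}
For each label $y$, and conditionally on any address,
\[
\text{(a)}\quad\Prob(yS_\tau\ne B)\le\frac{19}{L^3},\qquad\qquad
\text{(b)}\quad\E\sum_{m=1}^Mc_m^2\le\Big(1+\frac CL\Big)\,2\log2.
\]
\end{lemma}

\noindent These lemmas are proved in Appendix~\ref{app:lemmas}. We now
combine them. Let $u\in\R^N$ be the concatenation of all the controls
$u_{m,t}$ of one pattern. Call the pattern \emph{bad} if
$yS_\tau\ne B$, or if some coordinate of some $Z_{m,J}$ has absolute
value at most $K^{-2}$.

\begin{proposition}\label{prop:single}
For each label, the single-pattern model satisfies
\[
\Prob(\text{bad})\le\frac{20}{L^3},\qquad
\E[uu^\top]\preceq\frac{1+C/L}{Mk\log_2k}\,I_N,\qquad
\E\|u\|^4\le CL^{24}.
\]
\end{proposition}

\begin{proof}
Conditionally on all earlier variables, each coordinate of $Z_{m,J}$ is
Gaussian with variance $a_J^2$. By the bounds~\eqref{eq:scales}, the
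probability that one of these $Mk\le K$ coordinates lies in
$[-K^{-2},K^{-2}]$ is at most $K^{-1}/a_J\le2L/M\le L^{-3}$. Together
with Lemma~\ref{lem:walk}(a), this gives the first claim.

The control $u_{m,t+1}=c_m\Phi_{m,t}\xi_{m,t}$ has mean zero given the
address and all innovations preceding $\xi_{m,t}$, and these determine
all earlier controls. Hence $\E[uu^\top]$ is block diagonal, with
nonzero blocks $\E[c_m^2\Phi_{m,t}^2]$. Put
$\bar\gamma_t(g):=v_{t-1}^2\psi_g''(1-v_{t-1})+6L^{-4}$. Conditioning
on the earlier blocks and applying Lemma~\ref{lem:block}(a) gives
\[
\E[c_m^2\Phi_{m,t}^2\mid s,j,g]\preceq
\E[c_m^2\mid s,j,g]\;\frac{\bar\gamma_t(g)}g\diag(\mathbf 1_A).
\]
We average over $s$, $j$ and $g$ in turn. Given the address, the law of
the sequence $(c_s,\dots,c_{s+T-1})$ does not depend on $s$. By
Lemma~\ref{lem:walk}(b), the average over $s$ of $\E[c_m^2\mid s,j,g]$
is therefore at most $(1+C/L)\,2\log2/(M-T+1)$. The average over $j$ of
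$\diag(\mathbf 1_A)/g$ is $I_k/k$. By Lemma~\ref{lem:flat}, the average
over $g$ of $\bar\gamma_t(g)$ is at most $1/(2H)+6L^{-4}$. Thus
\[
\E[c_m^2\Phi_{m,t}^2]\preceq\Big(1+\frac CL\Big)
\frac{2\log2}{(M-T+1)k}\Big(\frac1{2H}+\frac6{L^4}\Big)I_k.
\]
The second claim follows, because $T=M/L$, $H\ge\log k-2$ and
$L/2\le\log k\le L$.

Finally, $\|u\|^2$ is a sum of at most $MJ\le3L^{22}$ terms
$c_m^2\|\Phi_{m,t}\xi_{m,t}\|^2$. Each term has root mean square at
most $4L^{-10}\cdot2\sqrt3$, since $\|\Phi_{m,t}\|_\Fr^2\le2$.
Minkowski's inequality gives the third claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

By conditioning, we may take the labels to be deterministic. We have
$N\le3KL^2\le p$ and $n\le\frac32dKL$. Proposition~\ref{prop:coupling}
applies, with the addresses as side information. In particular, the $n$
simulated processes are independent, and each one obeys
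Proposition~\ref{prop:single}. Let $u^{(i)}$ and $Z^{(i)}_{m,J}$ denote
the quantities belonging to pattern $i$.

\paragraph{The budget is respected:} From the
definitions~\eqref{eq:params}, we have $Mk\ge(1-4/L)K$ and
$\log_2k\ge\log_2K-20\log_2L-1$. If the constant in the load
condition~\eqref{eq:load} is large enough, then
Proposition~\ref{prop:single} implies that
\[
\E[\bU_N^\top\bU_N]=\sum_{i=1}^n\E[u^{(i)}u^{(i)\top}]
\preceq(1-1/L)\,p\,I_N.
\]
By independence,
\[
\E\big\|\bU_N^\top\bU_N-\E[\bU_N^\top\bU_N]\big\|_\Fr^2
\le\sum_{i=1}^n\E\|u^{(i)}\|^4\le CdKL^{25}.
\]
Chebyshev's inequality now gives
$\Prob(\mathcal E^c)\le CdKL^{25}/(p/L)^2\le CKL^{27}/d$.

\paragraph{Few patterns are bad:} The number of bad patterns is a sum
of independent indicators with mean at most $20n/L^3\le30dK/L^2$. By
Chebyshev's inequality, it exceeds $dK/(2L)$ with probability at most
$C/d$.

\paragraph{Few patterns are perturbed:} Consider the discrepancies
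\[
\Delta_{i,m,\ell}:=(\bX\bw_{m,\ell})_i-(Z^{(i)}_{m,J})_\ell
=\sum_{t=1}^Ja_t\big(\bX\bth_{(m,t,\ell)}-\bxi_{(m,t,\ell)}-\bu_{(m,t,\ell)}\big)_i,
\]
where the equality uses equations~\eqref{eq:block}
and~\eqref{eq:weights}. Since $\sum_ta_t^2=1$, the Cauchy--Schwarz
inequality and Proposition~\ref{prop:coupling}(b) give
\[
\E\Big[\mathbf 1_{\mathcal E}\sum_{i,m,\ell}\Delta_{i,m,\ell}^2\Big]
\le4N^2\le36K^2L^4.
\]
Call pattern $i$ \emph{perturbed} if $|\Delta_{i,m,\ell}|>K^{-2}$ for
some $m$ and $\ell$. The number of perturbed patterns is at most
$K^4\sum\Delta_{i,m,\ell}^2$. By Markov's inequality, the probability
that $\mathcal E$ holds and this number exceeds $dK/(2L)$ is at most
$72K^5L^5/d$.

\paragraph{Conclusion:} For large $K$, the three failure probabilities
sum to at most $K^6/d$. Suppose that none of the failures occurs. If a
pattern is neither bad nor perturbed, then each storage unit has the
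same sign on it as the corresponding coordinate of $Z^{(i)}_{m,J}$. The
decoder then sees the walk of the single-pattern model, which has
$S_\tau=y_iB$, so the provisional output is correct. At most
$dK/L\le Rd$ provisional outputs are wrong, and the repair step
reverses exactly these.

Each of the $N$ steps costs $O(nd)$ operations, including the
evaluation of the controls, for a total of $O(d^2K^2L^3)$. The repair
step solves $R$ linear systems and evaluates the resulting units, at a
cost of $O(R(d^3+nd))$. Both totals are $O(Kd^3)$. The circuit bound is
verified in Appendix~\ref{app:circuit}. \qed

\section{Discussion}\label{sec:discussion}

We have shown that, for Gaussian patterns, requiring polynomial time
costs a threshold network at most $O(\log\log K)$ of its roughly
$\log_2K$ patterns per weight. The proof depends on a decoder that is
sensitive to every scale of the weights. Several questions remain.
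\begin{itemize}
\item We are free to design the decoder. The theorem does not determine
  the polynomial-time capacity of the committee machine or the parity
  machine. In particular, we do not know whether a network with a
  single hidden layer can be trained efficiently to an unbounded load.
\item The exponents in the definitions~\eqref{eq:params} were chosen to
  keep the proof short. The resulting $K_0$ is very large, and we make
  no claim for networks of practical size. The condition $d\ge K^6$ is
  also unlikely to be sharp. It is open whether
  $\alpha_c(K)-\alpha_p(K)$ stays bounded.
\item Proposition~\ref{prop:coupling} uses Gaussianity in an essential
  way. We expect the theorem to extend to other patterns with
  independent coordinates, such as uniform signs, but this would
  require a universality argument.
\end{itemize}

\appendix

\section{Proof of Proposition~\ref{prop:coupling}}\label{app:coupling}

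Call step $r$ \emph{active} if $\|\bU_r\|_\op^2<p$. Whether a step is
active is known before it is taken. Once a step is inactive, so are all
later ones, and their vectors $\bxi_r$ are fresh Gaussians. It
therefore suffices to analyze the active steps.

The Cholesky factor of a leading principal submatrix is the
corresponding submatrix of the Cholesky factor. Consequently,
$\ip{\delta_r}{\delta_{r'}}=p\mathbf 1\{r=r'\}-\ip{\bu_r}{\bu_{r'}}$
for active $r$ and $r'$. This confirms that the vectors $\bq_r$ are
orthonormal.

Let $\mathcal H_r$ be generated by the side information and by the
vectors $\bom_{r'}$, $\bar\bxi_{r'}$ and $\bxi'_{r'}$ for $r'\le r$. We
claim that, conditionally on $\mathcal H_r$,
\begin{equation}\label{eq:fresh}
(I-\bPi_r)\bar\bX(I-\bP_r)\quad\text{has the law of}\quad
(I-\bPi_r)\tilde\bX(I-\bP_r),
\end{equation}
where $\tilde\bX$ is an independent standard Gaussian matrix. The claim
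is clear for $r=0$. Assume it for $r-1$. The unit vector $\bq_r$ is
$\mathcal H_{r-1}$-measurable and orthogonal to the range of
$\bPi_{r-1}$. Given $\mathcal H_{r-1}$, it follows that $\bom_r$ is a
standard Gaussian vector in the range of $I-\bP_{r-1}$, and that it is
independent of $(I-\bPi_r)\bar\bX(I-\bP_{r-1})$. This range has
dimension $p-r+1\ge1$, so $\bom_r\ne0$ almost surely.

Now condition also on $\bom_r$. Then $\bth_r$ is a fixed unit vector in
the range of $I-\bP_{r-1}$. Hence $(I-\bPi_r)\bar\bX\bth_r$ is a
standard Gaussian vector in the range of $I-\bPi_r$, independent of
$(I-\bPi_r)\bar\bX(I-\bP_r)$. This proves the claim~\eqref{eq:fresh}.
It also shows that $\bar\bxi_r\sim\normal(0,I_{n+N})$ given
$\mathcal H_{r-1}$, which proves part (a).

For part (b), note that $\bar\bX^\top\bq_{r'}$ lies in the span of
$\bth_1,\dots,\bth_{r'}$. Thus $\bq_{r'}^\top\bar\bX\bth_r=0$ for
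$r'<r$, while $\bq_r^\top\bar\bX\bth_r=\|\bom_r\|$. It follows that
\[
\bar\bX\bth_r-\bar\bxi_r-\sqrt p\,\bq_r
=(\|\bom_r\|-\sqrt p)\,\bq_r-\bPi_r\bxi_r'.
\]
The first $n$ entries of the left side form the vector
$\bX\bth_r-\bxi_r-\bu_r$. Given $\mathcal H_{r-1}$, the variable
$\|\bom_r\|^2$ is chi-squared with $p-r+1$ degrees of freedom, so
\[
\E\big[(\|\bom_r\|-\sqrt p)^2\mid\mathcal H_{r-1}\big]
\le\frac1p\,\E\big[(\|\bom_r\|^2-p)^2\mid\mathcal H_{r-1}\big]
\le\frac{2p+N^2}p\le2+N.
\]
The vector $\bPi_r\bxi_r'$ is conditionally centered and independent of
$\bom_r$, with mean squared norm $r\le N$. An active step therefore has
mean squared error at most $2+2N\le4N$. All steps are active on
$\mathcal E$, and summing over $r$ completes the proof. \qed

\section{Proofs for the single-pattern model}\label{app:lemmas}

\subsection{Two facts about Gaussian smoothing}

The tensor $v^{\nu/2}\nabla^\nu h_v(z)$ is the expectation of
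$\chi(z+\sqrt v\,G)$ times the Hermite tensor of order $\nu$ in $G$.
Since $\chi^2=1$, Bessel's inequality gives
\begin{equation}\label{eq:derivs}
\|\nabla^\nu h_v(z)\|_\Fr\le\sqrt{\nu!}\;v^{-\nu/2}
\qquad\text{for all } z\in\R^k.
\end{equation}
Next, let $(V_q)$ be a standard Brownian motion in $\R^k$. For each
$\nu$, the process $\nabla^\nu h_{1-q}(V_q)$ is a martingale on
$[0,1)$, and It\^o's isometry gives
\[
\frac{d}{dq}\,\E\|\nabla^\nu h_{1-q}(V_q)\|_\Fr^2
=\E\|\nabla^{\nu+1}h_{1-q}(V_q)\|_\Fr^2.
\]
Since $\E\,h_{1-q}(V_q)^2=\psi_g(q)$, differentiating twice yields
\begin{equation}\label{eq:hessian}
\E\|\nabla^2h_{1-q}(V_q)\|_\Fr^2=\psi_g''(q).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:block}}

\paragraph{Proof of part (a):} The bound~\eqref{eq:derivs} gives
$\|\Phi_t\|_\Fr^2\le2$, and hence $\E\|u_t\|^2\le2c^2$ for all $t$.

Let $O$ be a signed permutation matrix that fixes the coordinates
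outside $A$ and reverses an even number of signs. Then
$\chi(Oz)=\chi(z)$. Replacing every $\xi_t$ by $O\xi_t$ therefore
replaces $Z_t$ by $OZ_t$ and $\Phi_t$ by $O\Phi_tO^\top$. Hence the
matrix $\E[\Phi_t^2]$, which is supported on $A\times A$, is invariant
under conjugation by $O$. Because $g\ge3$, for distinct
$\ell,\ell'\in A$ we can reverse the signs of $\ell$ and of a third
element of $A$. This shows that the $(\ell,\ell')$ entry vanishes.
Permutations of $A$ show that the diagonal entries are equal. Thus
$\E[\Phi_t^2]=(\gamma_t/g)\diag(\mathbf 1_A)$ with
$\gamma_t:=\E\|\Phi_t\|_\Fr^2$.

To estimate $\gamma_t$, set $\zeta_t:=\xi_t+u_t$. The vectors
$\zeta_1,\dots,\zeta_{t-1}$ determine $\xi_1,\dots,\xi_{t-1}$, and
given them, $\zeta_t\sim\normal(u_t,I_k)$. The relative entropy of the
law of $(\zeta_t)_{t\le J}$ with respect to the standard Gaussian law
is therefore $\frac12\sum_t\E\|u_t\|^2\le c^2J$. By Pinsker's
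inequality, the total variation distance is at most
$\sqrt{c^2J/2}\le3L^{-4}$. Now $\|\Phi_t\|_\Fr^2$ is a function of
$Z_{t-1}=\sum_{t'<t}a_{t'}\zeta_{t'}$ with values in $[0,2]$. Under the
standard Gaussian law, its mean is $v_{t-1}^2\psi_g''(1-v_{t-1})$ by
the identity~\eqref{eq:hessian}. Part (a) follows.

\paragraph{Proof of part (b):} Write $f_t:=h_{v_t}$ for $t<J$ and
$f_J:=\chi$, and let $\mathcal G_t$ be generated by
$\xi_1,\dots,\xi_t$. We have
$\E[f_{t+1}(Z_{t+1})\mid\mathcal G_t]=f_t(Z_t+a_{t+1}u_{t+1})$. Since
$f_0(0)=0$ and $u_1=0$, telescoping gives
\[
\E\chi(Z_J)=\sum_{t=1}^{J-1}\E\big[f_t(Z_t+a_{t+1}u_{t+1})-f_t(Z_t)\big].
\]
By Taylor's theorem, the bound~\eqref{eq:derivs} and the inequality
$a_{t+1}^2\le v_t$, the $t$th term is within
$\E\|u_{t+1}\|^2\le2c^2$ of
\[
c\,a_{t+1}\,\E\ip{\nabla f_t(Z_t)}{\Phi_t\xi_t}
=c\,a_ta_{t+1}\,\E\ip{\nabla^2f_{t-1}(Z_{t-1}+a_tu_t)}{\Phi_t}.
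\]
The equality is Gaussian integration by parts in $\xi_t$, conditionally
on $\mathcal G_{t-1}$. By the bound~\eqref{eq:derivs} with $\nu=3$,
\[
\big\|\nabla^2f_{t-1}(Z_{t-1}+a_tu_t)-\Phi_t/v_{t-1}\big\|_\Fr
\le\sqrt6\,v_{t-1}^{-3/2}a_t\|u_t\|.
\]
Both $a_t$ and $a_{t+1}$ are at most $\sqrt{v_{t-1}}$. Substituting
$\Phi_t/v_{t-1}$ for the Hessian therefore changes the term by at most
$\sqrt{12}\,|c|\,\E\|u_t\|\le5c^2$. We conclude that
\begin{equation}\label{eq:gain}
\big|\E\chi(Z_J)-c\,\Gamma\big|\le7c^2J\le42L^{-3}|c|,
\qquad\text{where }\Gamma:=\sum_{t=1}^{J-1}\frac{a_ta_{t+1}}{v_{t-1}}\,\gamma_t.
\end{equation}

It remains to bound $\Gamma$ from below. We have
$a_ta_{t+1}\ge\sqrt\rho\,v_{t-1}/L$ and $\gamma_t\ge0$, so part (a)
gives
\[
\Gamma\ge\frac{\sqrt\rho}L\sum_{t=0}^{J-2}v_t^2\psi_g''(1-v_t)-18L^{-3}.
\]
Since $\psi_g''$ is nonnegative and nondecreasing, for $1\le t\le J-2$
we have
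\[
\int_{v_t}^{v_{t-1}}v\,\psi_g''(1-v)\,dv
\le\frac{v_{t-1}^2}L\,\psi_g''(1-v_t)=\frac{v_t^2\,\psi_g''(1-v_t)}{\rho^2L}.
\]
Put $v_*:=v_{J-2}\le(kL)^{-2}$. Integrating by parts and using
$\psi_g(0)=\psi_g'(0)=0$, we find that
\[
\int_{v_*}^1v\,\psi_g''(1-v)\,dv=v_*\psi_g'(1-v_*)+\psi_g(1-v_*)
\ge(1-\sqrt{v_*})^g\ge1-\frac1L.
\]
Here we used the inequality $\arccos(1-v)\le\frac\pi2\sqrt v$ for
$v\in[0,1]$. Hence $\Gamma\ge\rho^{7/2}-18L^{-3}$. Combined with the
bound~\eqref{eq:gain}, this gives
\[
\sign(c)\,\E\chi(Z_J)\ge\Big(1-\frac7{2L}-\frac{60}{L^3}\Big)|c|
\ge\Big(1-\frac4L\Big)|c|.\tag*{\qedsymbol}
\]

\subsection{Proof of Lemma~\ref{lem:flat}}

The series $\Psi(q):=\sum_{g\ge1}\psi_g(q)/g$ equals
$-\log(\frac2\pi\arccos q)$. All Taylor coefficients involved are
nonnegative, so we may differentiate term by term. Writing
$q=\cos\theta$ with $\theta\in(0,\pi/2]$, we obtain
\[
\Psi'(q)=\frac1{\theta\sin\theta},\qquad
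(1-q)^2\Psi''(q)=\frac{\tan^2(\theta/2)\,(1+\theta\cot\theta)}{\theta^2}.
\]
Let $x:=\tan(\theta/2)\in(0,1]$ and $w:=x/\arctan x$. Since
$\cot\theta=(1-x^2)/(2x)$, the last expression equals $w(w+1-x^2)/4$.
The function $\arctan x-3x/(3+x^2)$ vanishes at zero and has derivative
$4x^4/\big((1+x^2)(3+x^2)^2\big)\ge0$. Thus $w\le1+x^2/3$, and
\[
(1-q)^2\Psi''(q)\le\frac14\Big(1+\frac{x^2}3\Big)\Big(2-\frac{2x^2}3\Big)
=\frac12\Big(1-\frac{x^4}9\Big)\le\frac12.\tag*{\qedsymbol}
\]

\subsection{Proof of Lemma~\ref{lem:walk}}

Condition on the address. Consider a block $m$ with $s\le m\le\tau$,
condition also on the earlier blocks, and write $D=D_{m-1}$. By
Lemma~\ref{lem:block}(b) and the choice~\eqref{eq:drive}, the increment
$D_m-D\in\{\pm1\}$ has mean $\mu\ge1/D$. Consequently,
\begin{align*}
\E[1/D_m]&=\frac{D-\mu}{D^2-1}\le\frac1D,\\
\E[\log D_m]-\log D&=\frac12\log\Big(1-\frac1{D^2}\Big)
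+\frac\mu2\log\frac{D+1}{D-1}
\ge\frac1{D^2}-\frac1{2(D^2-1)}\ge\frac{1-1/L}{2D^2}.
\end{align*}
The process starts at $B+B_0$ and stays in $[B_0,2B+B_0]$ up to the
bounded time $\tau$. Optional stopping applied to the second inequality
gives
\begin{equation}\label{eq:energy}
\E\sum_{m=s}^\tau\frac1{D_{m-1}^2}
\le\frac2{1-1/L}\log\frac{2B+B_0}{B+B_0}\le\frac{2\log2}{1-1/L}.
\end{equation}
In view of the definition~\eqref{eq:drive}, this proves part (b).

For part (a), optional stopping applied to the first inequality gives
$\Prob(D_\tau=B_0)\le B_0/(B+B_0)\le L^{-3}$. Since $D_{m-1}\le3B$, the
bound~\eqref{eq:energy} also gives $\E[\tau-s+1]\le18B^2$. By Markov's
inequality, the walk uses its whole window with probability at most
$18B^2/T=18L^{-3}$. Outside these two events, we have $yS_\tau=B$. \qed

\section{The decoder as a threshold circuit}\label{app:circuit}

Each of $s$, $j$ and $g$ is an affine function of the outputs of the
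address units. Each of the $k+M$ conditions ``$\ell\in A$'' and ``$m$
lies in the window'' is therefore a Boolean combination of $O(1)$
threshold gates, each having $O(k+M)$ wires.

Masking the storage units outside $A$ takes $O(Mk)$ wires. The parity
of $k$ bits has a depth-two threshold circuit with $O(k^2)$ wires,
obtained by comparing their sum with every possible value. All the bits
$\beta_m$ can thus be computed with $O(Mk^2)$ wires.

After masking the blocks outside the window, each of the conditions
$S_m\ge B$ and $S_m\le-B$ is one threshold gate with $O(M)$ wires. The
event that the second kind occurs before the first is an OR of at most
$M$ conjunctions of these gates and their negations, which takes
$O(M^2)$ wires. The final reversal takes $O(R)$ wires. The depth is
bounded by a universal constant, and the total number of wires is
$O(Mk^2+M^2+K)=O(K^2)$. \qed

\end{document}
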